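\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\loc}{loc}

\title[Non-Lipschitz minima of area-type integrals]{A direct construction of non-Lipschitz minima of area-type integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B65, 35J70, 35J93}
\keywords{Regularity, Nonuniform Ellipticity, Linear Growth}

\begin{document}

\begin{abstract}
De Filippis \cite{def26} proved that, for every $p>2$, minima of $\int(1+|Dw|^{p})^{1/p}\dx$ with smooth boundary data can have unbounded gradient in the interior. We give a short proof of the full theorem. It uses no dual problem: the minimizer is a signed power of one coordinate times an analytic function, and its stress field is analytic across the singular set.
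\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}
\noindent The interior gradient estimates of Finn \cite{fin54}, Bombieri \& De Giorgi \& Miranda \cite{bdm69} and Ladyzhenskaya \& Ural'tseva \cite{lu70} cover the area-type integrals
\[
\mathcal{A}_{p}(w;\Omega):=\int_{\Omega}A_{p}(Dw)\dx,\qquad A_{p}(z):=(1+|z|^{p})^{\frac1p},
\]
in the range $1<p\le 2$. Whether they persist for larger $p$ remained open until De Filippis \cite[Theorem 1.1]{def26} showed that they fail for every $p>2$. The purpose of this note is a simpler proof of that result, which reads as follows.

\begin{theorem}\label{t.main}
Let $n\ge2$ and $2<p<\infty$. One can find a bounded, smooth domain $\Omega\subset\R^{n}$ and a datum $v_{0}\in C^{\infty}(\bar\Omega)$ with the following properties. The Dirichlet problem
\begin{equation}\label{pd}
\min\bigl\{\mathcal{A}_{p}(w;\Omega)\colon w\in v_{0}+W^{1,1}_{0}(\Omega)\bigr\}
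\end{equation}
has exactly one solution $v$, which is also the only generalized minimizer of $\mathcal{A}_{p}$ with datum $v_{0}$. Moreover,
\[
v\in C^{0,1-\frac2p}(\bar\Omega)\cap W^{1;\frac p2,\infty}(\Omega),\qquad v\notin W^{1,\infty}_{\loc}(\Omega),
\]
and the non-Lebesgue points of $Dv$ form a set of positive $\mathcal{H}^{n-1}$-measure.
\end{theorem}

\noindent The terminology is recalled in Section \ref{s.pre}. The ratio between the extreme eigenvalues of $\partial^{2}A_{p}(z)$ grows like $|z|^{p}$, so Theorem \ref{t.main} identifies the quadratic rate of the minimal surface equation as the threshold for interior gradient bounds in this family.

\subsection{Singular minima at linear growth}
Interior singularities were first produced by means of coefficients. Giaquinta \& Modica \& Sou\v{c}ek \cite{gms79} found a generalized minimizer with a jump for a one-dimensional, nonautonomous variant of $A_{p}$ with $p>2$; see Bildhauer \cite[Section 4.4]{bil03} for a planar version. In the autonomous case, Gmeineder \cite{gme26} has recently obtained generalized minimizers with jumps beyond the same ellipticity threshold. His integrands are designed for the purpose and are not radial, so they do not include $A_{p}$.

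To our knowledge, the only earlier proof of Theorem \ref{t.main} is the one in \cite{def26}, which goes through convex duality. It uses the Cauchy--Kovalevskaya theorem to build a planar maximizer of a Born--Infeld type energy with a light ray. The stress of this maximizer is unbounded, and one shows that its divergence does not concentrate on the ray. The stress is then rotated and integrated, and the resulting function is estimated and lifted to $\R^{n}$.

\subsection{Techniques}
We work with the original equation only. Write $y:=x_{2}$ and try
\begin{equation}\label{ansatz}
v=\sgn(y)|y|^{1-\frac2p}K(x_{1},y),\qquad K\ \text{analytic},\quad K(0)>0.
\end{equation}
The stress $\partial A_{p}(Dv)$ depends only on the direction of $Dv$ and on $|Dv|^{-p}$. For the exponent in \eqref{ansatz}, both are analytic across $\{y=0\}$, whatever $K$ is. In addition, the divergence of the stress is divisible by $y$. After this factor is removed, the Euler--Lagrange equation becomes a noncharacteristic analytic equation for $K$, which the Cauchy--Kovalevskaya theorem solves. Since the stress is smooth, nothing has to be checked on the singular set, and minimality follows from one integration by parts. All the regularity assertions are read off from \eqref{ansatz}.

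Three ingredients come from \cite{def26}. The first is the profile \eqref{ansatz}, which appears in \cite[Section 5.2]{def26} as a consequence of the dual construction. The second is the use of the Cauchy--Kovalevskaya theorem, which had earlier served to produce singular solutions in \cite{nv10,wy13,ms24}, and zero mean curvature surfaces containing light-like lines in \cite{uy17}. The third is the idea of obtaining a smooth trace from a boundary with exponentially flat contact with $\{y=0\}$. Our contribution is the observation that \eqref{ansatz} by itself removes the singularity from the equation, so that the dual construction can be dropped. We also choose a domain for which the datum is given by a single formula. No result of \cite{def26} is used.

\subsubsection*{Organization of the paper}
Section \ref{s.pre} contains the notation and the classical tools. The singular solution is built in Section \ref{s.sol}. In Section \ref{s.proof} we choose $\Omega$ and $v_{0}$ and prove Theorem \ref{t.main}.

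\section{Preliminaries}\label{s.pre}

\subsection{Notation}
From now on $n\ge2$ and $p>2$ are fixed, and $c\ge1$ stands for constants depending only on $n$ and $p$. We write $y:=x_{2}$ for the second coordinate of $x\in\R^{n}$, $e_{1},e_{2}$ for the first two coordinate vectors, and $B_{R}:=B_{R}(0)$. Analytic means real analytic. The space $W^{1;\frac p2,\infty}(\Omega)$ consists of those $w\in W^{1,1}(\Omega)$ for which
\[
\sup_{\lambda>0}\lambda^{\frac p2}\bigl|\{x\in\Omega\colon|Dw(x)|>\lambda\}\bigr|<\infty.
\]
We set
\begin{equation}\label{psi}
\alpha:=1-\frac2p\in(0,1),\qquad \psi(y):=\sgn(y)|y|^{\alpha}.
\end{equation}
The function $\psi$ is $\alpha$-H\"older continuous and locally absolutely continuous on $\R$. For $y\neq0$ we have $\psi(y)=y|y|^{-2/p}$ and $\psi'(y)=\alpha|y|^{-2/p}$. The integrand $A_{p}$ is of class $C^{1}$, with
\begin{equation}\label{dA}
\partial A_{p}(z)=\frac{z}{|z|}\bigl(1+|z|^{-p}\bigr)^{\frac1p-1}\qquad\text{for }z\ne0.
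\end{equation}
The modulus of this vector increases strictly from $0$ to $1$ with $|z|$. Hence $A_{p}$ is strictly convex and $|\partial A_{p}|<1$.

\subsection{BV-relaxation}
Let $\Omega$ be a bounded, smooth domain and $v_{0}\in W^{1,1}(\Omega)$. For $w\in BV(\Omega)$, let $\nabla w$ be the density of the absolutely continuous part of $Dw$, and $D^{s}w$ its singular part. The $L^{1}$-relaxation of $\mathcal{A}_{p}$ from the class $v_{0}+W^{1,1}_{0}(\Omega)$ is
\begin{equation}\label{relax}
\bar{\mathcal{A}}_{p}(w)=\int_{\Omega}A_{p}(\nabla w)\dx+P(w),\qquad
P(w):=|D^{s}w|(\Omega)+\int_{\partial\Omega}|w-v_{0}|\dd\mathcal{H}^{n-1},
\end{equation}
see \cite{gms79} and \cite[Section 2]{bs15}. A \emph{generalized minimizer} with datum $v_{0}$ is a minimizer of \eqref{relax} over $BV(\Omega)$. The next lemma is the classical calibration argument; for the uniqueness part, compare \cite[Proposition B.1]{bs13}.

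\begin{lemma}\label{l.cal}
Let $v\in v_{0}+W^{1,1}_{0}(\Omega)$. Suppose that $\partial A_{p}(Dv)$ agrees almost everywhere in $\Omega$ with a field $\sigma$ that is smooth and divergence-free near $\bar\Omega$. Then $v$ is the only generalized minimizer with datum $v_{0}$, and the only solution to \eqref{pd}.
\end{lemma}

\begin{proof}
By continuity, $|\sigma|\le1$ on $\bar\Omega$. Let $w\in BV(\Omega)$ and let $\nu$ be the outer unit normal to $\partial\Omega$. The Gauss--Green formula in $BV$ \cite[Section 5.3]{eg92}, applied to $w-v$, gives
\[
\int_{\Omega}\langle\sigma,\nabla w-Dv\rangle\dx
=\int_{\partial\Omega}(w-v_{0})\langle\sigma,\nu\rangle\dd\mathcal{H}^{n-1}-\int_{\Omega}\langle\sigma,\mathrm{d}D^{s}w\rangle\ge-P(w).
\]
As $P(v)=0$, it follows that
\[
\bar{\mathcal{A}}_{p}(w)-\bar{\mathcal{A}}_{p}(v)\ge\int_{\Omega}\bigl[A_{p}(\nabla w)-A_{p}(Dv)-\langle\partial A_{p}(Dv),\nabla w-Dv\rangle\bigr]\dx\ge0.
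\]
If $\bar{\mathcal{A}}_{p}(w)=\bar{\mathcal{A}}_{p}(v)$, strict convexity forces $\nabla w=Dv$ almost everywhere, and then \eqref{relax} gives $P(w)=0$. Thus $w-v$ belongs to $W^{1,1}_{0}(\Omega)$ and has zero gradient, so $w=v$. The assertion on \eqref{pd} follows because $\bar{\mathcal{A}}_{p}=\mathcal{A}_{p}(\,\cdot\,;\Omega)$ on $v_{0}+W^{1,1}_{0}(\Omega)$.
\end{proof}

\subsection{The analytic Cauchy problem}
For a function $K=K(x_{1},y)$, the subscripts $1$ and $2$ denote derivatives in $x_{1}$ and $y$. We need the following case of the Cauchy--Kovalevskaya theorem \cite[Chapter 1, Section D]{fol95}.

\begin{theorem}\label{t.ck}
Let $k\in\R$ and let $F$ be analytic near $(0,k,0,0,0,0)\in\R^{6}$. Then the problem
\[
K_{11}=F(y,K,K_{1},K_{2},K_{12},K_{22}),\qquad K(0,y)=k,\qquad K_{1}(0,y)=0
\]
has an analytic solution near the origin of $\R^{2}$.
\end{theorem}

\section{A singular solution with analytic stress}\label{s.sol}
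\noindent We first compute the stress of \eqref{ansatz} for a general $K$, and then choose $K$ so that the stress is divergence-free. All computations take place near the origin of $\R^{n}$.

\subsection{The stress field}
Let $K=K(x_{1},y)$ be analytic, with $K=1/\alpha$ and $K_{1}=0$ at the origin. Put
\[
v:=\psi(y)K,\qquad L:=\alpha K+yK_{2},\qquad W:=yK_{1}e_{1}+Le_{2}.
\]
By the product rule,
\begin{equation}\label{grad}
Dv=|y|^{-\frac2p}\,W\qquad\text{for }y\ne0.
\end{equation}
Since $L(0)=1$, the analytic field $W$ does not vanish near the origin. We have $Dv/|Dv|=W/|W|$ and $|Dv|^{-p}=y^{2}|W|^{-p}$, so \eqref{dA} yields
\begin{equation}\label{sigma}
\partial A_{p}(Dv)=\frac{W}{|W|}\bigl(1+y^{2}|W|^{-p}\bigr)^{\frac1p-1}=:\sigma\qquad\text{for }y\neq0.
\end{equation}
The expression defining $\sigma$ is analytic in a full neighborhood of the origin.

To compute its divergence, consider the following analytic functions of $(t,a,b)$ near $(0,0,1)$:
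\[
N:=\sqrt{ta^{2}+b^{2}},\qquad m:=\frac1N\bigl(1+tN^{-p}\bigr)^{\frac1p-1}.
\]
At $t=0$ we have $m=1/b$. Therefore $bm-1$ is divisible by $t$, that is,
\[
bm=1+tg\qquad\text{with $g=g(t,a,b)$ analytic near }(0,0,1).
\]
The functions $N$, $m$, $g$ depend on $p$ but not on $K$. From now on, they and their partial derivatives are evaluated at $(t,a,b)=(y^{2},K_{1},L)$. Then $|W|=N$ and
\[
\sigma=mW=y\,mK_{1}\,e_{1}+(1+y^{2}g)\,e_{2}.
\]
Consequently
\begin{equation}\label{div}
\diver\sigma=y\,\mathcal{R}[K],\qquad \mathcal{R}[K]:=\partial_{x_{1}}(mK_{1})+2g+y\,\partial_{y}g,
\end{equation}
where $\partial_{x_{1}}$ and $\partial_{y}$ act on the composite functions.

\subsection{The equation for \texorpdfstring{$K$}{K}}
The derivatives $L_{1}=\alpha K_{1}+yK_{12}$ and $L_{2}=(1+\alpha)K_{2}+yK_{22}$ do not involve $K_{11}$. By the chain rule,
\[
\mathcal{R}[K]=(m+K_{1}m_{a})K_{11}+\mathcal{L},\qquad
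\mathcal{L}:=K_{1}m_{b}L_{1}+2g+y\,(2yg_{t}+g_{a}K_{12}+g_{b}L_{2}).
\]
Both $m+K_{1}m_{a}$ and $\mathcal{L}$ are fixed analytic functions of $(y,K,K_{1},K_{2},K_{12},K_{22})$ near the point $(0,1/\alpha,0,0,0,0)$. At that point the first one equals $m(0,0,1)=1$. We may therefore apply Theorem \ref{t.ck} with
\[
k:=\frac1\alpha,\qquad F:=-\frac{\mathcal{L}}{m+K_{1}m_{a}},
\]
and obtain an analytic $K$ with $K(0)=1/\alpha$, $K_{1}(0)=0$ and $\mathcal{R}[K]=0$. By \eqref{div}, $\diver\sigma=0$. On a sufficiently small ball, $W$ is bounded and $L\ge1/2$. Together with \eqref{grad} and \eqref{sigma}, this proves the following result.

\begin{theorem}\label{t.loc}
There are $R>0$, an analytic function $K$ on $B_{R}\subset\R^{n}$ and an analytic, divergence-free field $\sigma$ on $B_{R}$ such that $v:=\psi(y)K$ satisfies
\begin{equation}\label{key}
\partial A_{p}(Dv)=\sigma,\qquad \tfrac12|y|^{-\frac2p}\le\partial_{y}v\le|Dv|\le c|y|^{-\frac2p}\qquad\text{in }B_{R}\setminus\{y=0\}.
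\end{equation}
\end{theorem}

\section{Proof of Theorem \ref{t.main}}\label{s.proof}
\noindent Let $R$, $K$, $\sigma$, $v$ be as in Theorem \ref{t.loc}. It remains to find a smooth domain around the origin on whose boundary $\psi(y)$ is smooth.

\subsection{The domain}
Define $\beta(s):=s\exp(-s^{-2})$ for $s\ne0$ and $\beta(0):=0$. Both $\beta$ and
\begin{equation}\label{flat}
(\psi\circ\beta)(s)=\sgn(s)|s|^{\alpha}\exp(-\alpha s^{-2})
\end{equation}
belong to $C^{\infty}(\R)$, since all their derivatives tend to zero as $s\to0$. Also, $\beta'(0)=0$ and $\beta'(s)\ge\beta(s)/s>0$ for $s\ne0$. With $s:=|x|^{2}-1$, set
\[
\Lambda(x):=y+\beta(s),\qquad x\in\R^{n}.
\]
Since $\Lambda(0)=\beta(-1)<0$, we can define $G$ as the connected component of $\{\Lambda<0\}$ containing the origin.

If $|x|\ge2$, then $s\ge\frac32|x|\ge3$, so $\beta(s)\ge\frac89s>|x|$ and $\Lambda(x)>0$. Thus $G\subset B_{2}$.

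Next, zero is a regular value of $\Lambda$. Indeed, suppose that $\Lambda(x)=0$ and $D\Lambda(x)=e_{2}+2\beta'(s)x=0$. The second equation gives $x=ye_{2}$, $y<0$ and $2|y|\beta'(s)=1$. The first one then gives $\beta(s)=|y|>0$, so $s=y^{2}-1>0$. This leads to the contradiction
\[
1=2|y|\beta'(s)\ge\frac{2|y|\beta(s)}{s}=\frac{2y^{2}}{y^{2}-1}>2.
\]
Hence $G$ is a bounded, smooth domain with $\partial G\subset\{\Lambda=0\}$. We take
\[
r:=R/3,\qquad \Omega:=rG\Subset B_{R}.
\]

\subsection{The boundary datum}
On $\partial\Omega$ we have $y=-r\beta(|x|^{2}/r^{2}-1)$. Since $\psi$ is odd and homogeneous of degree $\alpha$, the function $v=\psi(y)K$ agrees on $\partial\Omega$ with
\[
v_{0}(x):=-r^{\alpha}\,(\psi\circ\beta)\Bigl(\frac{|x|^{2}}{r^{2}}-1\Bigr)K(x),
\]
and $v_{0}\in C^{\infty}(\bar\Omega)$ by \eqref{flat}. Being the product of $\psi(y)$ and a function that is smooth near $\bar\Omega$, $v$ belongs to $C^{0,\alpha}(\bar\Omega)\cap W^{1,1}(\Omega)$, and its weak gradient is given by \eqref{grad}. In particular, $v\in v_{0}+W^{1,1}_{0}(\Omega)$.

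\subsection{Minimality and failure of Lipschitz regularity}
By Theorem \ref{t.loc} and Lemma \ref{l.cal}, $v$ is the only solution to \eqref{pd} and the only generalized minimizer with datum $v_{0}$. For every $\lambda>0$, the upper bound in \eqref{key} gives
\[
\bigl|\{x\in\Omega\colon|Dv(x)|>\lambda\}\bigr|\le\bigl|\{x\in B_{R}\colon|y|<(c/\lambda)^{\frac p2}\}\bigr|\le c\lambda^{-\frac p2},
\]
so $v\in W^{1;\frac p2,\infty}(\Omega)$.

Finally, let $\Sigma:=\Omega\cap\{y=0\}$. This is a relatively open subset of a hyperplane and contains the origin, so $\mathcal{H}^{n-1}(\Sigma)>0$. If $x_{0}\in\Sigma$ and $B_{\varrho}(x_{0})\subset\Omega$, the lower bound in \eqref{key} gives
\[
\partial_{y}v\ge\tfrac12\varrho^{-\frac2p}\qquad\text{almost everywhere in }B_{\varrho}(x_{0}).
\]
Letting $\varrho\to0$, we see that $v\notin W^{1,\infty}_{\loc}(\Omega)$ and that the averages of $\partial_{y}v$ over $B_{\varrho}(x_{0})$ tend to infinity. Hence $x_{0}$ is not a Lebesgue point of $Dv$. Since $Dv$ is continuous on $\Omega\setminus\Sigma$, the set of its non-Lebesgue points is exactly $\Sigma$. This proves Theorem \ref{t.main}. \qed

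\end{document}
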